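# Which Non-Gaussian Diffusive Profiles Are Stable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu=\Delta u-|u|^{p-1}u$ in $\mathbb R^n$, $1<p<1+\frac2n$, for data of arbitrary size and sign. For $n\ge2$, every rapidly decaying scale invariant solution is unstable, except the positive one and its negative. All data decaying like $|x|^{-q}$, $q>\frac2{p-1}$, outside a single Lipschitz hypersurface, converge to one of these two at an algebraic rate. For $n=1$ this fails: if $p\le\frac{11}{10}$, the odd scale invariant solution is stable as well, with no symmetry imposed on the perturbation.

## 1. Introduction

In [BK], Bricmont and Kupiainen studied the long-time behaviour of
$$\partial_tu=\Delta u-|u|^{p-1}u,\qquad x\in\mathbb R^n,\quad 1<p<1+\tfrac2n, \tag{1}$$
with data given at $t=1$. Put $\beta=\frac1{p-1}>\frac n2$ and $N(v)=|v|^{p-1}v$. The rescaled solution $v(\xi,\tau)=t^\beta u(\xi\sqrt t,t)$, $\tau=\log t$, satisfies
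$$\partial_\tau v=\mathcal L_0v-N(v),\qquad \mathcal L_0=\Delta+\tfrac12\xi\cdot\nabla+\beta. \tag{2}$$
We write $S_\tau$ for the flow of (2) on $L^\infty$. Its stationary points are the scale invariant solutions of (1).

There is a family $f_\gamma$ of positive radial stationary points, with $f_\gamma(0)=\gamma\in[\gamma_p,\beta^\beta)$. They decay like $|\xi|^{-2\beta}$ when $\gamma>\gamma_p$. The first one, $F=f_{\gamma_p}$, is the very singular solution of Brezis, Peletier and Terman [BPT], and
$$F(\xi)=(C_0+o(1))\,|\xi|^{2\beta-n}e^{-\xi^2/4},\qquad C_0>0. \tag{3}$$
Fix $q>2\beta$, put $\zeta=(1+\xi^2)^{-q/2}$, and let $B$ be the Banach space with norm $\|h\|=\|h/\zeta\|_{L^\infty}$. The theorem of [BK] states that
$$\|S_\tau(f_\gamma+h)-f_\gamma\|\le Ce^{-\mu\tau}\|h\| \tag{4}$$
if $h\in B$ is either small or nonnegative.

Nonnegative solutions are well understood [GKS, EKM, He]. Without a sign condition there are many more possible limits. Call a stationary solution $f$ of (2) a *profile* if $|f|\le F$. (By (17) below, these are all the stationary solutions in $B$.) Sign-changing profiles exist when $p<1+\frac2{n+1}$, and their number is unbounded as $p\to1$ [EK]. Sign-changing solutions of (1) have been studied in [Kw, MY, CDEW], and under antisymmetry assumptions in [MTW]. To our knowledge, it has not been determined which profiles are stable, or which ones a typical solution selects.

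Our first result answers both questions for $n\geq2$. It also replaces the hypotheses of [BK] by a necessary and sufficient condition.

**Theorem 1.** *Let $n\ge2$ and $1<p<1+\frac2n$. There exist $\mu>0$ and an odd function $\mathcal M:B\to\mathbb R$, satisfying*
$$|\mathcal M(h)-\mathcal M(k)|\le\|h-k\|,\qquad \mathcal M(h+s\zeta)=\mathcal M(h)+s,$$
$$\mathcal M(h)<\mathcal M(k)\quad\text{if } h\le k,\ h\ne k,$$
*with the following properties.*

*(a) Let $u(\cdot,1)=h\in B$. Then $S_\tau h\to\pm F$ in $B$ if and only if $\pm\mathcal M(h)>0$. In that case*
$$\|t^\beta u(\cdot\,\sqrt t,t)\mp F\|\le C(h)\,t^{-\mu}.$$

*(b) Let $u_0=f_\gamma+h$, with $\gamma\ge\gamma_p$ and $h\in B$. Then $\|S_\tau u_0-f_\gamma\|\to0$ if and only if $u_0\ge k$ for some $k\in B$ with $\mathcal M(k)>0$. In that case (4) holds, with $C$ depending on $u_0$ only through $k$.*

*(c) The condition in (b) holds whenever $u_0+u_0\circ T$ is nonnegative and nonzero for some orthogonal map $T$.*

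Thus the data in $B$ that do not converge to $\pm F$ form a single Lipschitz hypersurface $\{\mathcal M=0\}$. The two cases of [BK] correspond to $k=F-\varepsilon\zeta$ and $k=F$ in (b). By (c), an odd datum in $B$, however large, converges to $F$ once any nonzero nonnegative element of $B$ is added to it.

The restriction on the dimension cannot be removed. For $n=1$ and $p<2$ there is a unique odd profile $D$ that is positive on $(0,\infty)$, the *dipole*. See [EK, MV]; a construction is recalled below.

**Theorem 2.** *Let $n=1$ and $1<p\le\frac{11}{10}$. There exist $\varepsilon,\mu,C>0$ such that, for every $h\in B$ with $\|h\|\le\varepsilon$, the solution of (1) with $u(\cdot,1)=D+h$ satisfies*
$$\|t^\beta u(\cdot\,\sqrt t,t)-D\|\le Ct^{-\mu}\|h\|.$$
*Moreover, there is a profile that is neither even nor odd.*

In particular, a small positive perturbation of the dipole on the line is forgotten, in contrast with Theorem 1(c).

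## 2. Proof

Let $\rho=e^{\xi^2/4}$, and let $(\cdot,\cdot)$ and $\|\cdot\|_2$ refer to $L^2(\rho\,d\xi)$. By (3) and Schauder estimates on balls of radius $(1+|\xi|)^{-1}$, a profile and its first two derivatives are $O(|\xi|^Ce^{-\xi^2/4})$ at infinity. This justifies the integrations by parts below.

At the maximum of $F$, the equation gives $F^{p-1}\le\beta$. Hence $\nabla\cdot(\rho\nabla F)\le0$ everywhere, and $F$ is radially nonincreasing. Also, $F$ is the only positive profile, because every profile satisfies $\int(F^{p-1}-|f|^{p-1})fF\rho=0$.

The linearization of (2) at a profile $f$, and its quadratic form, are
$$\mathcal L_f=\mathcal L_0-p|f|^{p-1},\qquad Q_f(\varphi)=\int\big(-|\nabla\varphi|^2+(\beta-p|f|^{p-1})\varphi^2\big)\rho.$$
As in [BK], conjugation by $\rho^{1/2}$ turns $-\mathcal L_f$ into a harmonic oscillator plus a bounded potential. So $\mathcal L_f$ is self-adjoint with compact resolvent. Its largest eigenvalue
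$$\lambda(f)=\sup_\varphi Q_f(\varphi)/\|\varphi\|_2^2$$
is simple and has a positive eigenfunction $\Omega$. Pairing $\mathcal L_FF=-(p-1)F^p$ with $\Omega$ gives $\lambda(\pm F)<0$, which is Lemma 1 of [BK].

Let $\mathcal W_\pm$ be the set of $h\in B$ such that $S_\tau h\to\pm F$ in $B$. Theorem 1 will follow from

**Proposition 1.** *Let $n\ge2$. If $h_1\le h_2$ are distinct elements of $B$, then $h_1\in\mathcal W_-$ or $h_2\in\mathcal W_+$.*

The main work lies in two spectral statements.

**Proposition 2.** *If $n\ge2$, then $\lambda(f)>0$ for every profile $f\ne\pm F$.*

**Proposition 3.** *If $n=1$ and $1<p\le\frac{11}{10}$, then $\lambda(D)<0$.*

The difficult case of Proposition 2 is that of radial $f$. Dividing by $F$, as Lassoued and Mironescu do for the Ginzburg–Landau equation [LM], leads to a bistable equation with the weight
$$m=\sigma F^{(p+3)/2},\qquad \sigma(r)=r^{n-1}e^{r^2/4},\quad r=|\xi|.$$
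The classical instability argument [CH, Ma, Ya] uses the derivative of the solution as a test function and requires a log-concave weight. We use instead a gradient bound of Modica's type [Mo], and test with the square root of the potential. For this the following property of $m$ suffices.

**Lemma 1.** *If $n\ge2$, there is $r_0>0$ such that $m$ is nondecreasing on $(0,r_0)$ and nonincreasing on $(r_0,\infty)$.*

**Proof.** Put $l=n-1$, $c=\sigma'/\sigma=\frac lr+\frac r2$, $\alpha=\frac2{p+3}$ and $W=m^\alpha=\sigma^\alpha F$. Then $W$ is positive and tends to $0$ at both ends of $(0,\infty)$. At a critical point of $W$ we have $F'/F=-\alpha c$. There, the equation $F''+cF'+\beta F=F^p$ gives
$$(\log W)''=\sigma^{-(p-1)\alpha}\,(W^{p-1}-H), \tag{5}$$
where
$$H=\sigma^{(p-1)\alpha}\big(\beta-\alpha c'-\alpha(1-\alpha)c^2\big).$$

Suppose the lemma is false. Then $W$ has local maxima at points $r_1<r_3$ and a local minimum at some $r_2\in(r_1,r_3)$, with $W(r_2)<W(r_1),W(r_3)$. By (5),
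$$H(r_i)\ge W(r_i)^{p-1}>W(r_2)^{p-1}\ge H(r_2),\qquad i=1,3.$$
So $H'$ is negative somewhere in $(r_1,r_2)$ and positive somewhere in $(r_2,r_3)$.

Differentiating, and using $(p-1)\beta=1$, we find
$$\frac{H'}{\alpha c\,\sigma^{(p-1)\alpha}}=1-\frac{c''}c-\frac{4p}{p+3}c'-\frac{2(p^2-1)}{(p+3)^2}c^2=\frac{J(r^2)}{r^2},$$
where
$$J(s)=\frac{(3-p)s+4pl}{p+3}-\frac{4l}{2l+s}-\frac{(p^2-1)(2l+s)^2}{2(p+3)^2}.$$
The function $J$ is concave on $[0,\infty)$, so it cannot take the signs $+,-,+$ in this order. We therefore have a contradiction once we find $s\in[0,r_1^2]$ with $J(s)>0$.

If $n\ge3$, take $s=0$. Since $l\ge2$ and $l(p-1)<2$,
$$J(0)=2\Big(\frac{l(p+1)}{p+3}-1\Big)\Big(1-\frac{l(p-1)}{p+3}\Big)>0.$$

If $n=2$, consider $r(F'+\frac r2F)$, which vanishes at $0$ and at $\infty$. Its derivative $r(F^{p-1}-\beta+1)F$ can change sign only from $+$ to $-$. Hence $-F'/F\le r/2$. At $r_1$ this reads $\alpha c(r_1)\le r_1/2$, that is, $r_1^2\ge\frac4{p+1}$. Since $p<2$,
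$$J\Big(\frac4{p+1}\Big)=\frac{8(2-p)}{(p+1)(p+3)}>0.\qquad\square$$

**Proof of Proposition 2.** If $f$ is not radial, some angular derivative $\xi_i\partial_jf-\xi_j\partial_if$ is nonzero. It lies in the kernel of $\mathcal L_f$, and it changes sign because its mean on every sphere vanishes. So $0$ is an eigenvalue other than the largest, and $\lambda(f)>0$.

Now let $f\ne\pm F$ be radial, and put $y=f/F$. The strong maximum principle gives $|y|<1$, and
$$(\sigma F^2y')'+\sigma F^{p+1}g(y)=0,\qquad g(y)=y-N(y). \tag{6}$$
The potential $\Phi(y)=\int_y^1g$ is even and positive on $(-1,1)$. We claim that
$$E:=\tfrac12F^{1-p}y'^2-\Phi(y)\le0\quad\text{on }[0,\infty). \tag{7}$$

By (6),
$$E'=-\frac{m'}m\,F^{1-p}y'^2.$$
Lemma 1 shows that $E$ is first nonincreasing and then nondecreasing, so it suffices to check (7) at the two ends. At the origin, $E(0)=-\Phi(y(0))<0$. At infinity, $\sigma F^2y'=\sigma(f'F-fF')\to0$. Integrating (6), and using (3) and the monotonicity of $F$, we get for large $r$
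$$|y'(r)|\le\frac{F(r)^{p-1}}{\sigma(r)F(r)^2}\int_r^\infty\sigma F^2\le CF(r)^{p-1}.$$
Thus $F^{1-p}y'^2\to0$, and (7) follows.

Next put $\chi=\sqrt{2\Phi}\in C^2(-1,1)$. Then
$$g=-\chi\chi',\qquad g'=-\chi'^2-\chi\chi'',\qquad -\chi^3\chi''=2\Phi g'+g^2. \tag{8}$$
The last expression is even, vanishes at $1$, and has derivative $2\Phi g''<0$ on $(0,1)$. So it is positive on $(-1,1)$, and $\chi''<0$. Also $\chi'$ is bounded, because $\chi'^2\to p-1$ at $\pm1$.

Take $\varphi=F\chi(y)$. From $\mathcal L_0F=F^p$, (6) and (8),
$$\begin{aligned}\mathcal L_f\varphi&=F\Big[\frac{(\sigma F^2(\chi(y))')'}{\sigma F^2}+F^{p-1}g'(y)\chi(y)\Big]\\&=F\big[\chi''y'^2+F^{p-1}(g'\chi-g\chi')\big]=2F^p\chi''(y)\,E.\end{aligned}$$
By (7) this is nonnegative, and it is positive near the origin. Since $|\varphi|+|\varphi'|\le C(F+|F'|+|f'|)$, the function $\varphi$ lies in the form domain and the boundary terms at infinity vanish. Therefore
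$$Q_f(\varphi)=\int\varphi\,(\mathcal L_f\varphi)\,\rho>0.\qquad\square$$

We turn to $n=1$ and write $x$ for $\xi$. First we construct the dipole, together with a lower bound for it. Let $\nu=2\beta>2$ and
$$\underline f=Ax^{\nu-1}e^{-x^2/4},\qquad A^2=\big((\nu-1)(\nu-2)\big)^\nu\Big(\frac e{4\nu-2}\Big)^{2\nu-1}. \tag{9}$$
One computes $\mathcal L_0\underline f=(\nu-1)(\nu-2)x^{-2}\underline f$. The maximum of $x^2\underline f^{\,p-1}$ is attained at $x^2=4\nu-2$ and equals $(\nu-1)(\nu-2)$. Hence $\underline f$ is a stationary subsolution on $(0,\infty)$.

Suppose $f_1$ is a subsolution with $f_1(0)=0$ and $f_2$ is a solution, both positive on $(0,\infty)$ and with the decay of a profile. Then $f_1\le f_2$. Indeed, on a component of $\{f_1>f_2\}$, the Wronskian $\rho(f_1'f_2-f_1f_2')$ would be strictly increasing, nonnegative at the left end and nonpositive at the right end.

In particular $\underline f\le F$. The method of sub- and supersolutions gives a solution $D$ with $D(0)=0$ and $\underline f\le D\le F$. The same comparison gives its uniqueness. We extend $D$ as an odd function.

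**Proof of Proposition 3.** Here $\beta\ge10$. Put $U=\beta^{-\beta}D$ and $a=|U|^{p-1}\le1$, so that
$$U''+\tfrac x2U'+\beta(1-a)U=0. \tag{10}$$
On $(0,\infty)$ the function $\rho U'$ is nonincreasing. So there is $x_1>0$ with $U'>0$ on $[0,x_1)$ and $U'\le0$ on $[x_1,\infty)$. The restriction on $p$ enters only through the following lemma, which we prove afterwards.

**Lemma 2.** *There is $\bar x\in(0,x_1)$ with $a(\bar x)=\frac{p+1}4$, and*
$$\int_{\bar x}^\infty x\,(a-\tfrac12)\,U^2\rho\,dx>0.$$

With $\mathcal L=\mathcal L_D$, equation (10) gives
$$\mathcal LU=-aU,\qquad \mathcal LU'=-\tfrac12U',\qquad \mathcal L(xU)=2U'+(\tfrac12-a)xU. \tag{11}$$
Suppose that $\lambda=\lambda(D)\ge0$. The eigenfunction $\Omega$ is even, and it is orthogonal to $U'$. Pairing the last identity in (11) with $\Omega$ gives
$$\int_0^\infty x(a-\tfrac12)U\Omega\rho=-\lambda\int_0^\infty xU\Omega\rho\le0. \tag{12}$$
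We show that the left side is positive.

The first two identities in (11) give
$$\big(\rho(\Omega'U-\Omega U')\big)'=(\lambda+a)\rho\,\Omega U,$$
$$\big(\rho(\Omega'U'-\Omega U'')\big)'=(\lambda+\tfrac12)\rho\,\Omega U'.$$
The first Wronskian is increasing and integrable on $(0,\infty)$, hence negative. So $\Omega/U$ decreases on $(0,\infty)$. The second vanishes at $0$ and increases on $(0,x_1)$. So $\Omega/U'$ increases on $(0,x_1)$, and so does $b=x\rho\,\Omega/U'$.

On $(0,\bar x)$, the function $a-\frac12$ changes sign once, from $-$ to $+$, at a point $x_-$. Therefore
$$\begin{aligned}\int_0^{\bar x}x(a-\tfrac12)U\Omega\rho&=\int_0^{\bar x}b\,(a-\tfrac12)UU'\ \ge\ b(x_-)\int_0^{\bar x}(a-\tfrac12)UU'\\&=b(x_-)\,U(\bar x)^2\Big(\frac{a(\bar x)}{p+1}-\frac14\Big)=0.\end{aligned}$$
On $(\bar x,\infty)$ it changes sign once, from $+$ to $-$, at a point $x_+$. By Lemma 2,
$$\int_{\bar x}^\infty x(a-\tfrac12)U\Omega\rho\ \ge\ \frac{\Omega(x_+)}{U(x_+)}\int_{\bar x}^\infty x(a-\tfrac12)U^2\rho>0.$$
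Together these contradict (12). $\square$

**Proof of Lemma 2.** Multiplying (10) by $x$ and integrating gives
$$\int_0^\infty x(\beta-1-\beta a)U\,dx=0.$$
Hence $\max a\ge1-\frac1\beta>\frac{p+1}4$, and $\bar x$ exists. On $(0,\bar x)$ we have $U,U'>0$ and $U''\le-4U$. Sturm comparison with $\sin2x$ gives $\bar x\le\frac\pi4$. Consequently
$$\int_0^{\bar x}x(a-\tfrac12)U^2\rho\le\frac{p-1}4\int_0^1x\rho<\frac1{10}. \tag{13}$$

The function $w=\rho^{1/2}U$ solves $w''+(\beta-\frac14-\frac{x^2}{16}-\beta a)w=0$, with $a=w^{p-1}e^{-(p-1)x^2/8}$. Thus
$$\frac d{dx}\Big[\frac{w'^2}2+\Big(\beta-\frac14-\frac{x^2}{16}\Big)\frac{w^2}2-\frac{\beta aw^2}{p+1}\Big]=\frac{x}{4(p+1)}\Big(a-\frac{p+1}4\Big)w^2.$$
Integrating, and using $\frac{p-1}4=\frac1{2\nu}$, we obtain
$$\int_0^\infty x(a-\tfrac12)U^2\rho=\frac I{2\nu}-2(p+1)U'(0)^2,\qquad I=\int_0^\infty xU^2\rho. \tag{14}$$

To bound $U'(0)$, note that $\beta(1-a)U\le-U\log U\le1/e$. Then (10) gives $U'(x)\ge U'(0)e^{-x^2/4}-x/e$, so
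$$1\ge U(2)\ge U'(0)\int_0^2e^{-x^2/4}dx-\frac2e.$$
The integral exceeds $2(1-\frac13+\frac1{10}-\frac1{42})>1.48$. Hence $U'(0)<\frac65$, and
$$2(p+1)U'(0)^2<6.1.$$

To bound $I$, use (9) and Stirling's inequality $\Gamma(\nu)\ge\sqrt{2\pi/\nu}\,(\nu/e)^\nu$:
$$I\ge\beta^{-\nu}A^2\,\frac{4^\nu\Gamma(\nu)}2\ge\frac{\sqrt{2\pi}}e\,\frac{2\nu-1}{\sqrt\nu}\left(\frac{2e(\nu-1)(\nu-2)}{(2\nu-1)^2}\right)^{\nu}.$$
Here $\nu\ge20$. The fraction in parentheses increases with $\nu$ and equals $684e/1521>\frac65$ at $\nu=20$. The function $\nu^{-1/2}(6/5)^\nu$ also increases on this range, and $(6/5)^{20}>38$. Therefore
$$\frac I{2\nu}\ge0.92\cdot\frac{39}{40}\cdot\frac{38}{4.5}>7.$$
So the integral in (14) exceeds $0.9$, and subtracting (13) proves the lemma. $\square$

It remains to pass from the spectrum to the nonlinear flow. Now $n\geq1$ is arbitrary. The flow preserves order, and $|S_\tau h-S_\tau k|\le e^{\tau\mathcal L_0}|h-k|$ because $N$ is increasing. A direct computation gives
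$$\mathcal L_0\zeta\le\Big(\beta-\frac q2+\frac C{1+\xi^2}\Big)\zeta. \tag{15}$$
Hence, for bounded $h,k$ with $h-k\in B$,
$$\|S_\tau h-S_\tau k\|\le e^{C\tau}\|h-k\|. \tag{16}$$
The next lemma extends the estimates of [BK] to any linearly stable profile.

**Lemma 3.** *Let $f$ be a profile and $0<\mu<\min(-\lambda(f),\frac q2-\beta)$. There are $\eta>0$ and a function $\Psi$ with $\zeta\le\Psi\le C\zeta$ and $(\mathcal L_f+\mu+\eta)\Psi\le0$. For small $\|h\|$,*
$$\|S_\tau(f+h)-f\|\le Ce^{-\mu\tau}\|h\|.$$
*With $\mu$ chosen for $f=F$, every $h\in B$ satisfies*
$$|S_\tau h|\le F+C\|h\|e^{-\mu\tau}\zeta. \tag{17}$$

**Proof.** The function $\tilde\Omega=\rho^{1/2}\Omega$ is in $L^2(d\xi)$ and satisfies $-\Delta\tilde\Omega\le C\tilde\Omega$, so it is bounded. Thus $\Omega\le C\zeta$.

Choose $\eta$ so that $\mu+\eta$ is still below the stated minimum. By (15), $(\mathcal L_f+\mu+\eta)\zeta\le0$ outside a compact set, while $(\mathcal L_f+\mu+\eta)\Omega<0$ everywhere. So we may take $\Psi=\zeta+K\Omega$ with $K$ large.

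Since $N'$ is uniformly continuous on bounded sets, $f\pm se^{-\mu\tau}\Psi$ are a supersolution and a subsolution of (2) for small $s>0$. This gives the local estimate. For $f=F$, convexity of $N$ on $[0,\infty)$ makes $F+se^{-\mu\tau}\Psi$ a supersolution for every $s>0$. Comparison with this function and its negative gives (17). $\square$

By (16) and Lemma 3, a profile $f$ with $\lambda(f)<0$ has an open basin of attraction in $B$, and any orbit that accumulates at $f$ converges to it.

Equation (2) is formally the gradient flow of the energy [EK]
$$\mathcal E(v)=\int\Big(\frac12|\nabla v|^2-\frac\beta2v^2+\frac{|v|^{p+1}}{p+1}\Big)\rho.$$
This energy is not defined on all of $B$, but (17) lets us use it after a cutoff.

**Lemma 4.** *Let $h\in B$. Every sequence $S_{\tau_j}h$ with $\tau_j\to\infty$ has a subsequence converging in $B$ to a profile.*

**Proof.** Put $v=S_\tau h$. Interior parabolic estimates give a locally uniformly convergent subsequence. By (17), the convergence holds in $B$ and the limit is bounded by $F$ in absolute value. We must show that the limit is stationary.

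Let $R=2\sqrt{\mu\tau}$ and $z=\theta(|\xi|-R)\,v$, where $\theta$ is a smooth cutoff equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then
$$\partial_\tau z=\mathcal L_0z-N(z)+\mathcal R,$$
where $\mathcal R$ is supported in $R\le|\xi|\le R+1$ and $|\mathcal R|\le CR(|v|+|\nabla v|)$ for large $\tau$.

Near this shell, (3) and (17) give $|v|\le Ce^{-\mu\tau+C\sqrt\tau}$. Interior estimates on cylinders of radius $1/R$ give a bound of the same form for $\nabla v$. On the support of $z$ we have $\rho\le Ce^{\mu\tau+C\sqrt\tau}$. It follows that
$$\|\mathcal R\|_2^2\le Ce^{-\mu\tau+C\sqrt\tau},\qquad \|z\|_2\le C.$$
So $\mathcal E(z)$ is bounded below, and
$$\frac d{d\tau}\mathcal E(z)\le-\frac12\|\partial_\tau z\|_2^2+\frac12\|\mathcal R\|_2^2.$$
Hence $\int^\infty\|\partial_\tau z\|_2^2\,d\tau<\infty$. Every local limit of $v(\cdot,\tau_j+\cdot)$ is therefore independent of time. $\square$

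In particular, the set $\omega(h)$ of limit points is a nonempty compact set of profiles, and it attracts the orbit of $h$. The next argument adapts ideas from the theory of monotone flows [Ma, Hi, Ta].

**Proof of Proposition 1.** If $h\le k$ and $h\in\mathcal W_+$, every element of $\omega(k)$ is a profile lying above $F$. So $k\in\mathcal W_+$. The symmetric statement holds for $\mathcal W_-$.

Suppose the proposition fails for $h_1,h_2$. Then neither lies in $\mathcal W_+\cup\mathcal W_-$. By Proposition 2, $\lambda(f)>0$ for every $f\in\omega(h_1)\cup\omega(h_2)$.

We first show that the two orbits stay apart. Fix a nonzero $\varphi\in C_c^\infty$ with $\varphi\ge0$, and let $f\in\omega(h_1)$. As $\tau\to\infty$, $e^{-\lambda(f)\tau}e^{\tau\mathcal L_f}\varphi$ tends to a positive multiple of $\Omega$, in $L^2(\rho\,d\xi)$ and hence locally uniformly. Choose $T_f\ge1$ with $e^{T_f\mathcal L_f}\varphi\ge2\varphi$.

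The difference $d=S_\tau(k+\varepsilon\varphi)-S_\tau k$ solves an equation $\partial_\tau d=(\mathcal L_f+V)d$. By (16), if $\|k-f\|$ and $\varepsilon>0$ are small enough, then $|V|\le(\log2)/T_f$ for $0\le\tau\le T_f$. For such $k$ and $\varepsilon$,
$$S_{T_f}(k+\varepsilon\varphi)\ge S_{T_f}k+\varepsilon\varphi. \tag{18}$$

Finitely many of these neighbourhoods cover $\omega(h_1)$, and their union contains $S_\tau h_1$ for all $\tau\ge\tau_0$, for some $\tau_0>0$. By the strong maximum principle, $S_{\tau_0}h_2\ge S_{\tau_0}h_1+\varepsilon\varphi$ for all small $\varepsilon>0$. Iterating (18), we keep this inequality, with a fixed $\varepsilon$, along a sequence of times tending to infinity. Lemma 4 then gives distinct profiles $f_1\le f_2$ with $f_i\in\omega(h_i)$. The strong maximum principle gives $f_1<f_2$.

Next, there is a profile $f$ minimizing $\mathcal E$ on $\{w\in H^1(\rho\,d\xi):f_1\le w\le f_2\}$. This is the variational form of the method of sub- and supersolutions. One freezes $\beta w-N(w)$ at its endpoint values outside $[f_1,f_2]$. The resulting energy is coercive, since $\|\nabla w\|_2^2\ge\frac n2\|w\|_2^2$. Testing the equation of its minimizer with $(w-f_2)_+$ and $(f_1-w)_+$ places the minimizer between $f_1$ and $f_2$.

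Since $\lambda(f_1)>0$, there is a nonnegative $\psi\in C_c^\infty$ with $Q_{f_1}(\psi)>0$. For small $s>0$, the function $f_1+s\psi$ is admissible and has smaller energy than $f_1$. So $f\ne f_1$, and likewise $f\ne f_2$. Hence $f_1<f<f_2$.

All small compactly supported variations of $f$ are now admissible, so $\lambda(f)\le0$. Proposition 2 gives $f=\pm F$, which contradicts $-F\le f_1<f<f_2\le F$. $\square$

**Proof of Theorem 1.** Since $0\notin\mathcal W_\pm$, Proposition 1 puts every nonzero nonnegative element of $B$ in $\mathcal W_+$, and its negative in $\mathcal W_-$. Therefore
$$\mathcal M(h)=\sup\{s:\ h-s\zeta\in\mathcal W_+\}$$
is finite. For $s<\mathcal M(h)$ we have $h-s\zeta\in\mathcal W_+$. As $\mathcal W_\pm$ are open, $h-\mathcal M(h)\zeta$ lies in neither. Proposition 1 then gives $h-s\zeta\in\mathcal W_-$ for $s>\mathcal M(h)$. With Lemma 3, this proves (a).

The symmetries of (2) show that $\mathcal M$ is odd and invariant under orthogonal maps. It is nondecreasing and satisfies $\mathcal M(h+s\zeta)=\mathcal M(h)+s$, so it is $1$-Lipschitz. If distinct $h\le k$ had the same value $s$, then $h-s\zeta$ and $k-s\zeta$ would contradict Proposition 1.

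For (b), note that $f_\gamma$ lies above a nonzero nonnegative element of $B$, so (a) gives $f_\gamma\ge F$. Suppose $u_0\ge k\in\mathcal W_+$. The difference $d=S_\tau u_0-f_\gamma$ solves
$$\partial_\tau d=\mathcal L_0d-Vd,\qquad V=p\int_0^1|sS_\tau u_0+(1-s)f_\gamma|^{p-1}ds.$$
Since $S_\tau u_0\ge S_\tau k\to F$ uniformly, we have $V\ge pF^{p-1}-\eta$ for $\tau\ge\tau_0(k)$. Lemma 3 and comparison give
$$|d(\tau)|\le\|d(\tau_0)\|\,e^{-\mu(\tau-\tau_0)}\Psi.$$
Together with (16), this is (4).

Conversely, suppose $\|S_\tau u_0-f_\gamma\|\to0$. Put $k_j=\min(u_0,j\zeta)$. Then $k_j\in B$, $k_j\ge-\|h\|\zeta$, and $k_j\to u_0$ uniformly. Fix $0<\varepsilon<\mathcal M(F)$. Using (17) for the datum $-\|h\|\zeta$, choose $\tau$ such that
$$S_\tau u_0\ge F-\tfrac\varepsilon2\zeta,\qquad S_\tau k_j\ge-F-\tfrac\varepsilon2\zeta\quad\text{for all }j.$$
The second inequality gives $S_\tau k_j\ge F-\varepsilon\zeta$ outside a fixed ball. For large $j$, the first gives the same bound inside the ball. Hence $S_\tau k_j\in\mathcal W_+$, and so $k_j\in\mathcal W_+$.

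For (c), take $k=k_j$ with $j>\|h\|$. The sum $k+k\circ T$ is positive wherever either term is truncated, and equals $u_0+u_0\circ T$ elsewhere. So $k\ge-k\circ T$ and $k\ne-k\circ T$. This gives $\mathcal M(k)>\mathcal M(-k\circ T)=-\mathcal M(k)$. $\square$

**Proof of Theorem 2.** The estimate follows from Proposition 3 and Lemma 3.

The basins of $D$ and $F$ are open and disjoint, so some $h$ on the segment from $D$ to $F$ lies in neither. Let $f\in\omega(h)$. It is a profile between $D$ and $F$ and different from both, so $D<f<F$. Since $f(0)>0$, it is not odd. If it were even, it would be positive and hence equal to $F$. $\square$

## 3. Extensions and concluding remarks

1. In both theorems one may take any $\mu<\min(-\lambda(f),\frac q2-\beta)$, with $f=F$ or $f=D$ respectively. For $n\ge2$, the largest open ball of $B$ around $F$ that is attracted to $F$ has radius exactly $\mathcal M(F)$.

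2. For $n\geq2$, every profile other than $\pm F$ lies on the hypersurface $\{\mathcal M=0\}$. In particular, any two distinct such profiles cross. The limit points of an orbit on this hypersurface are unstable profiles. We do not prove that such an orbit has only one limit point.

3. The assumption $n\ge2$ enters Theorem 1 only through Proposition 2, whose conclusion also holds for $n=1$ and $2\le p<3$. Indeed, suppose a profile vanishes at a point $z$, where we may assume $z\ge0$. On $(z,\infty)$ we have
$$\int f'^2\rho\ge\int f^2\rho,\qquad \int(f'^2+|f|^{p+1})\rho=\beta\int f^2\rho.$$
Since $\beta\le1$, this forces $f=0$, and $\lambda(0)=\beta-\frac12>0$. On the line, Theorem 1 therefore holds for $p\ge2$ and fails for $p\le\frac{11}{10}$. We have not located the transition, and we do not claim that $\pm F,\pm D$ are the only stable profiles in the second range.

4. The weight $m$ explains the role of the dimension. For $n\ge2$ it vanishes at the origin and has a single hump. For $n=1$ it is even and can have two humps, with a neck at the origin. Heuristically, the zero of $D$ is held at this neck, like the interface of a stable pattern in a dumbbell domain [Ma].

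5. In the renormalization group language of [BK], profiles are fixed points, and the stable ones define universality classes. For $n\ge2$, additional fixed points keep appearing as $p$ decreases to $1$, but each has a relevant direction. There are exactly two open universality classes in $B$ throughout $1<p<1+\frac2n$. For $n=1$ and $p\le\frac{11}{10}$, the dipole has no relevant or marginal direction, and there are at least four.

## References

[BPT] H. Brezis, L. A. Peletier, D. Terman, A very singular solution of the heat equation with absorption, *Arch. Rational Mech. Anal.* 95 (1986).

[BK] J. Bricmont, A. Kupiainen, Stable non-Gaussian diffusive profiles, *Nonlinear Anal.* 26 (1996).

[CH] R. G. Casten, C. J. Holland, Instability results for reaction diffusion equations with Neumann boundary conditions, *J. Differential Equations* 27 (1978).

[CDEW] T. Cazenave, F. Dickstein, M. Escobedo, F. B. Weissler, Self-similar solutions of a nonlinear heat equation, *J. Math. Sci. Univ. Tokyo* 8 (2001).

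[EK] M. Escobedo, O. Kavian, Variational problems related to self-similar solutions of the heat equation, *Nonlinear Anal.* 11 (1987).

[EKM] M. Escobedo, O. Kavian, H. Matano, Large time behavior of solutions of a dissipative semilinear heat equation, *Comm. Partial Differential Equations* 20 (1995).

[GKS] V. A. Galaktionov, S. P. Kurdyumov, A. A. Samarskii, On asymptotic "eigenfunctions" of the Cauchy problem for a nonlinear parabolic equation, *Math. USSR Sb.* 54 (1986).

[He] L. Herraiz, Asymptotic behaviour of solutions of some semilinear parabolic problems, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 16 (1999).

[Hi] M. W. Hirsch, Stability and convergence in strongly monotone dynamical systems, *J. Reine Angew. Math.* 383 (1988).

[Kw] M. Kwak, A semilinear heat equation with singular initial data, *Proc. Roy. Soc. Edinburgh Sect. A* 128 (1998).

[LM] L. Lassoued, P. Mironescu, Ginzburg–Landau type energy with discontinuous constraint, *J. Anal. Math.* 77 (1999).

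[MV] M. Marcus, L. Véron, Semilinear parabolic equations with measure boundary data and isolated singularities, *J. Anal. Math.* 85 (2001).

[Ma] H. Matano, Asymptotic behavior and stability of solutions of semilinear diffusion equations, *Publ. Res. Inst. Math. Sci.* 15 (1979).

[MY] N. Mizoguchi, E. Yanagida, Critical exponents for the decay rate of solutions in a semilinear parabolic equation, *Arch. Rational Mech. Anal.* 145 (1998).

[Mo] L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, *Comm. Pure Appl. Math.* 38 (1985).

[MTW] H. Mouajria, S. Tayachi, F. B. Weissler, Large time behavior of solutions to the nonlinear heat equation with absorption with highly singular antisymmetric initial values, *Adv. Nonlinear Stud.* 20 (2020).

[Ta] P. Takáč, Convergence to equilibrium on invariant $d$-hypersurfaces for strongly increasing discrete-time semigroups, *J. Math. Anal. Appl.* 148 (1990).

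[Ya] E. Yanagida, Stability of stationary distributions in a space-dependent population growth process, *J. Math. Biol.* 15 (1982).
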